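\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{(a)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Improved bounds for fractional parts of powers of negative rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>q\ge1$ be coprime and let $\xi\ne0$ be real, and irrational if $q=1$.
Lu and Zheng showed that an interval containing the sequence
$(\xi(-p/q)^n)_{n\ge0}$ modulo one has length at least $(1+q/p-q^2/p^2)/p$.
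We give a bound depending on the center of the interval. It is strictly
larger outside a set of centers of Hausdorff dimension zero, and it is
optimal at every center when $q=1$. For $q>1$, we also raise the uniform
bound to $q/p$ for all $\xi$ outside a set of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}
How short can an interval of $\R/\Z$ be if it contains a geometric
progression with a given rational ratio? The best known instance is Mahler's
unsolved problem \cite{Mahler} on the ratio $3/2$ and the interval $[0,1/2)$.
For the ratio $p/q$, the lower bound $1/p$ is due to Flatto, Lagarias, and
Pollington \cite{FLP} and, for arbitrary intervals, to Dubickas \cite{D1}. For
negative ratios, Lu and Zheng \cite[Theorem~1.1]{LZ} obtained
\begin{equation}\label{eq:LZ}
\limsup_{n\to\infty}\{\xi(-p/q)^n+\eta\}-\liminf_{n\to\infty}
\{\xi(-p/q)^n+\eta\}\ge(1+r-r^2)/p
\end{equation}
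for all real $\eta$ and $\xi\neq0$, provided that $\xi\notin\Q$ or $q>1$.
Throughout, $p>q\ge1$ are coprime integers, $r=q/p$, $\{x\}$ is the fractional
part of $x$, and $\lVert x\rVert$ is its distance to $\Z$.

We strengthen \eqref{eq:LZ} in two ways. The first keeps the hypotheses and
takes the position of the interval into account. It involves a function
$\Lambda_r$, defined in \eqref{eq:Lambda} below.

\begin{theorem}\label{t:1}
Let $\xi\ne0$ be real, with $\xi\notin\Q$ or $q>1$. For every real $\eta$,
\begin{equation}\label{eq:t1}
\limsup_{n\to\infty}\lVert\xi(-p/q)^n-\eta\rVert\ge\Lambda_r(p\eta)/p.
\end{equation}
If $q=1$, then for every $\eta$ there is an irrational $\xi$ giving equality.
We have $2\Lambda_r\ge1+r-r^2$ everywhere, with strict inequality outside a
set of Hausdorff dimension zero.
\end{theorem}

The second gains a factor of about $q$, at all positions simultaneously.

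\begin{theorem}\label{t:2}
Let $q>1$. For all $\xi$ outside a set of Hausdorff dimension zero and all
real $\eta$,
\begin{equation}\label{eq:t2}
\limsup_{n\to\infty}\{\xi(-p/q)^n+\eta\}-\liminf_{n\to\infty}
\{\xi(-p/q)^n+\eta\}\ge q/p.
\end{equation}
More generally, for an integer $k$ with $q\le k\le p$, let $E_k$ be the set of
$\xi$ for which the left side of \eqref{eq:t2} is less than $k/p$ for some
$\eta$. Then
\[\dim_H E_k\le\frac{\log(k/q)}{\log(p/q)},\]
with equality if $q\mid k$ and $kq<p$.
\end{theorem}

For the ratio $-3/2$, Theorem \ref{t:2} gives $2/3$ in place of $11/27$.
Mahler's countability argument (see also \cite{Sch}) gives $q/(p+q)$ outside a
countable set, which here is $2/5$. For $p>q^2$, the proof produces nonzero
elements of $E_q$, so an exceptional set is necessary. As for Theorem
\ref{t:1}, Dubickas \cite{D2,D3} treated intervals centered at $0$ or $1/2$ or
ending at $0$. For $q=1$, Lu and Zheng \cite{LZ2} described the progressions
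lying in an interval of length exactly $(1+r-r^2)/p$.

We now define $\Lambda_r$. We identify sequences with infinite words and call
$S=s_0s_1\dots$ \emph{aperiodic} if it is a bounded sequence of integers that
is not ultimately periodic. Let $\sigma$ be the shift, and put
$S(t)=\sum_i s_it^i$, $S_n(t)=(\sigma^nS)(t)$, and
\[I_r(S)=\Bigl[\liminf_{n\to\infty}S_n(-r),\ \limsup_{n\to\infty}S_n(-r)\Bigr].\]
For a binary word $W=w_0w_1\dots$, let $\overline W$ be its complement.
Consider the substitutions
\begin{align*}
L&\colon 0\mapsto0,\ 1\mapsto10,& M&\colon 0\mapsto01,\ 1\mapsto10,\\
N&\colon 0\mapsto0,\ 1\mapsto11,& R&\colon 0\mapsto11,\ 1\mapsto01.
\end{align*}
Put $DW=w_0w_1w_1w_2w_2\dots$ and $FW=(e_n+e_{n+1})_{n\ge0}$, where
$e_0e_1\dots$ is obtained from $W$ by replacing each $0$ by $00$. For a
sequence $Z$ of nonnegative integers, put $GZ=10^{z_0}10^{z_1}\dots$. Let
$\omega=10\,100\,1000\dots$, and let $\cP,\cQ,\cC$ be the smallest sets of
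words such that
\begin{itemize}
\item $\cP$ contains $\omega$ and is stable under $L$, $M$, and complementation;
\item $\cQ$ contains $\omega$, $N\cP$, $R\cQ$, and $GT$ for each $T\in\cC$ with
nonnegative letters;
\item $\cC$ contains $D\cP$ and $F\cQ$ and is stable under $\sigma$ and the maps
$(t_n)\mapsto(m\pm t_n)$, $m\in\Z$.
\end{itemize}
All these words are aperiodic. We set
\begin{equation}\label{eq:Lambda}
\Lambda_r(\gamma)=\inf_{T\in\cC}\ \max_{x\in I_r(T)}|x-\gamma|.
\end{equation}
Theorem \ref{t:1} rests on the following classification.

\begin{theorem}\label{t:3}
Let $0<r<1$ be any real number.
\begin{enumerate}
\item A compact interval $J$ contains $I_r(S)$ for some aperiodic $S$ if and
only if every neighborhood of $J$ contains $I_r(T)$ for some $T\in\cC$.
\item For $T\in\cC$, we have $I_r(T)=[a(-r),b(-r)]$ with ultimately periodic
words $a,b$ independent of $r$. There is no aperiodic $S$ with $I_r(S)$
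contained in the interior of $I_r(T)$.
\item The midpoints of the intervals $I_r(S)$ of length $1+r-r^2$, with $S$
aperiodic, form a set of Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

By (b), every $T\in\cC$ attains the infimum \eqref{eq:Lambda} at the midpoint
of $I_r(T)$. For example, $I_r(D\omega)=[-r+r^2,1]$ gives the constant of
\eqref{eq:LZ}, whereas $I_r(FN\omega)=[-r(1-r)^2,2-r]$ is almost twice as long
for small $r$. In particular, we do not raise the constant in \eqref{eq:LZ}
for all $\xi$ and $\eta$ at once. This is impossible for $q=1$ and remains open
for $q>1$. Nor do we know whether $q/p$ is the largest constant allowed in
\eqref{eq:t2}.

The passage to sequences of integers follows \cite{DN,D1,LZ}. The
substitutions generating $\cP$ are familiar from the doubling map with a hole
\cite{LM,GS,KSZ}, and $R$ is period doubling. Renormalization of maps with
orientation-reversing branches was studied by Glendinning \cite{G}. Theorem
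\ref{t:2} comes from a $q$-adic counterpart of the theorems of Hochman \cite{H}
and Shmerkin \cite{Sh} on self-similar measures. We prove it directly, using
Hochman's idea that a measure whose entropy does not grow under convolution is
nearly uniform at many scales.

\section{Proof of Theorem \ref{t:3}}

We use three types of words: binary words of type P, binary words of type Q,
and bounded integer words of type C. If $x$ and $y$ first differ at the index
$k$, we write $x\prec y$ when $\epsilon(y_k-x_k)>0$, where
\[\epsilon=1\ \text{(type P)},\qquad
\epsilon=(-1)^{x_0+\dots+x_{k-1}}\ \text{(type Q)},\qquad
\epsilon=(-1)^k\ \text{(type C)}.\]
Let $\Omega(S)$ be the set of limit points of $(\sigma^nS)_{n\ge0}$ in the
product topology. It is compact and $\sigma\Omega(S)=\Omega(S)$. The finite
subwords of its elements are the \emph{recurrent} subwords of $S$, that is,
those occurring infinitely often. For aperiodic $S$ of type C, put
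$a(S)=\min\Omega(S)$ and $b(S)=\max\Omega(S)$. In types P and Q, put instead
\[a(S)=\min\{x\in\Omega(S):x_0=1\},\qquad b(S)=\max\{x\in\Omega(S):x_0=0\}.\]
In both of these types $b(S)$ begins with $01$. The word $a(S)$ begins with $10$
in type P, and with $10$ or $110$ in type Q. In type Q the largest word is
$10^\infty$, and
\begin{equation}\label{eq:max}
\max\Omega(S)=\max(\sigma a(S),\sigma b(S)).
\end{equation}

We say that $S$ lies in the \emph{window} $(\alpha;\beta)$ if
$\alpha\preceq a(S)$ and $b(S)\preceq\beta$, and that it lies \emph{strictly}
in it if both inequalities are strict. A star in place of $\alpha$ or $\beta$
means no condition. We write $T\le S$ if $T$ lies in $(a(S);b(S))$, $T<S$ if it
does so strictly, and $T\le_nS$ if the two weak inequalities hold for the
prefixes of length $n$. These relations are preserved by shifts, by
complementation in type P, and by $(t_n)\mapsto(m\pm t_n)$ in type C.

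We attach types and a window to six of our maps. An exponent applies to a
single letter unless there are parentheses.
\[
\begin{array}{c|c|l}
\phi&\text{types}&\text{window}\\\hline
L&\mathrm P\to\mathrm P&(*\,;\ (01)^\infty)\\
M&\mathrm P\to\mathrm P&(10(01)^\infty;\ 01(10)^\infty)\\
N&\mathrm P\to\mathrm Q&(*\,;\ 01^\infty)\\
R&\mathrm Q\to\mathrm Q&(1101^\infty;\ 0101^\infty)\\
D&\mathrm P\to\mathrm C&(01^\infty;\ 10^\infty)\\
F&\mathrm Q\to\mathrm C&(0110^\infty;\ 210^\infty)
\end{array}
\]
The map $G$ goes from type C to type Q. Locating the first difference between
two images shows that $L,M,N,G$ are strictly increasing, and that $R,D,F$ are
strictly decreasing on words with a given first letter. For each of these
maps, a word is ultimately periodic if and only if its image is. For aperiodic
$Z$ with nonnegative letters, the elements of $\Omega(GZ)$ beginning with $1$
form the set $G\Omega(Z)$. Hence
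\begin{equation}\label{eq:G}
a(GZ)=Ga(Z),\qquad\max\Omega(GZ)=Gb(Z),\qquad b(GZ)\preceq0Gb(Z).
\end{equation}

\begin{lemma}\label{l:ends}
Let $W$ be aperiodic. The pair $(a(\phi W),b(\phi W))$ equals
$(\phi a(W),\phi b(W))$ for $\phi=L,M,N$, and $(\phi b(W),\phi a(W))$ for
$\phi=R,D,F$.
\end{lemma}

\begin{proof}
The set $\Omega(\phi W)$ consists of $\phi\Omega(W)$ and of additional words
that start in the middle of the image of a letter. We check that the latter do
not affect the extrema.

For $L$, they have the form $L(0x)$ with $x\in\Omega(W)$. Either
$01^kx\in\Omega(W)$ for some $k\ge0$, or $01^\infty\in\Omega(W)$. In both cases
$0x\preceq b(W)$. For $M$, they begin with $101$, $110$, $001$, or $010$, while
the asserted extrema begin with $100$ and $011$. For $N$ and $R$, they begin
with $10$ or $111$, while the asserted minimum begins with $110$. For $D$ and
$F$, they begin with $00$, $11$, or $12$, while the asserted minimum begins with
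$01$ and the asserted maximum with $10$ or $2$. In these last two cases we also
use that $\phi x$ begins with $0$ if and only if $x$ does.
\end{proof}

\begin{lemma}\label{l:win}
Let $\phi$ be a map in the table. If $W$ is aperiodic, then $\phi W$ lies in the
window of $\phi$. If $S$ is aperiodic and lies strictly in this window, then
some shift of $S$ equals $\phi W$ with $W$ aperiodic.
\end{lemma}

\begin{proof}
Every $W$ lies in $(10^\infty;01^\infty)$ in type P and in
$(110^\infty;010^\infty)$ in type Q. The first assertion thus follows from Lemma
\ref{l:ends}.

For the second, strict inequalities are open conditions. After removing a
prefix, we may therefore assume that all shifts of $S$ satisfy the inequalities
imposed on $\Omega(S)$. All runs of equal letters in $S$ are finite.

For $L$, the word $011$ is excluded, so a shift of $S$ is a concatenation of
$0$ and $10$.

For $M$, the words $10(01)^k00$ and $01(10)^k11$, $k\ge0$, are excluded. Since
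$S$ is aperiodic, it contains $0110$ or $1001$. Starting there, cut $S$ into
blocks of length two. A first block equal to $00$ or $11$ would complete an
excluded word.

For $N$, the words $01^k0$ with $k$ odd are excluded. For $D$, both $01^k0$ and
$10^k1$ with $k$ odd are excluded. In either case the relevant runs are
ultimately even.

For $R$, we have $\sigma^nS\prec101^\infty$ for $n\ge1$. This excludes $101^k0$
with $k\ge0$ even, so a shift of $S$ is a concatenation of words $01(11)^j$.

For $F$, the letters belong to $\{0,1,2\}$. The words $02$, $20$, $010$ are
excluded, and so are $0110^ky$ and $210^ky$ with $y\ne0$ and $k\ge0$ even. The
letter $0$ is recurrent, since otherwise $21$ would not be and $S$ would be
ultimately constant. Each run of zeros is followed by $12^j1$ for some
$j\ge0$, and then by a run of zeros of odd length. So a shift of $S$ is a
concatenation of the words $2$ and $10^{2z-1}1$, $z\ge1$. These are the blocks
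of $FGZ$ corresponding to the letters $0$ and $z$ of $Z$.
\end{proof}

We call the words in $\cP$, $\cQ$, $\cC$ the \emph{critical} words of types P,
Q, C.

\begin{prop}\label{p:order}
Let $S$ be aperiodic, of any of the three types.
\begin{enumerate}
\item There is no critical $T$ of that type with $S<T$.
\item For each $n\ge1$, there is a critical $T$ of that type with $T\le_nS$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We use induction on the construction of $T$. We have $a(\omega)=10^\infty$
and $b(\omega)=010^\infty$. The relation $S<\omega$ is impossible, because
$b(S)\succeq010^\infty$ in type P and $a(S)\preceq10^\infty$ in type Q. Shifts
and symmetries preserve the assertion. If $S<\phi T$ with $\phi$ in the table,
then Lemmas \ref{l:win} and \ref{l:ends} give an aperiodic $W<T$. If $S<GT$,
then $\max\Omega(S)\prec\max\Omega(GT)$ by \eqref{eq:max}. Thus
$10^\infty\notin\Omega(S)$, a shift of $S$ is $GZ$ with $Z$ aperiodic, and $Z<T$
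by \eqref{eq:G}.

(b) Denote the assertion for all $S$ of the respective types by $P_n$, $Q_n$,
$C_n$. We repeatedly use the following remark. If
$\beta\preceq b(S)\prec\beta'$, then either $S$ lies strictly in
$(\alpha';\beta')$, or $T\le S$ for every $T$ lying in $(\alpha';\beta)$.

\emph{Type P.} The assertions $P_1$ and $P_2$ are trivial. Consider the windows
of $L$ and $M$, followed by the complemented window $((10)^\infty;*)$ of $L$.
The word $L\overline\omega$ lies in $(10(01)^\infty;(01)^\infty)$ and its
complement lies in $((10)^\infty;01(10)^\infty)$. By the remark and Lemma
\ref{l:win}, either one of these two words is $\le S$, or $S=\phi W$ up to shift
and complementation, with $\phi\in\{L,M\}$. For $n\ge2$, $T\le_nW$ implies
$\phi T\le_{n+1}\phi W$, since the prefixes concerned contain a $1$. So $P_n$
holds for all $n$.

\emph{Type C.} If $\nu$ is the least recurrent letter of $S$, then
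$\nu+D\omega\le_2S$. This gives $C_1$ and $C_2$. Consider the windows
\[\dots,\ (01^\infty;10^\infty),\ (0110^\infty;210^\infty),\
(012^\infty;2112^\infty),\ (12^\infty;21^\infty),\ \dots\]
These are the windows of $D$ and $F$, the image of the latter under
$t\mapsto2-t$, and all their translates. Their second entries increase and are
unbounded in both directions. The critical words $D\omega$, $FN\omega$,
$2-D\omega$ lie respectively in
\[(0110^\infty;10^\infty),\qquad(012^\infty;210^\infty),\qquad
(12^\infty;2112^\infty).\]
Hence either some critical word is $\le S$, or, up to shift and symmetry, $S$
is $DW$ or $FW$. The map $D$ preserves $\le_n$. So does $F$ for $n\ge3$, since
the prefixes concerned then contain a $0$. Thus $Q_n$ implies $C_n$ for
$n\ge3$.

\emph{Type Q.} The assertion $Q_1$ is trivial. We deduce $Q_{n+1}$ from $Q_n$
and $C_n$, which completes the induction. If $S$ lies strictly in the window of
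$N$ or of $R$, we use $P_{n+1}$ or $Q_n$, respectively. Assume that it does not.
Then $b(S)\succeq01^\infty$. If $a(S)\preceq1101^\infty$, then $R\omega\le S$.
Otherwise $b(S)\succeq0101^\infty$, so
$\sigma a(S)\prec101^\infty\preceq\sigma b(S)$, and \eqref{eq:max} gives
$b(S)=0\max\Omega(S)$. If this maximum is $10^\infty$, then $\omega\le S$.

In the remaining case a shift of $S$ is $GZ$ with $Z$ aperiodic, and
$a(S)=Ga(Z)$, $b(S)=0Gb(Z)$. Take $T\in\cC$ with $T\le_nZ$. After a shift, $T$
has nonnegative letters. The first $n$ letters of a word $x$ determine at least
$n+1$ letters of $Gx$. Therefore $GT\le_{n+1}S$ by \eqref{eq:G}.
\end{proof}

We now pass from words of type C to real numbers. The limit values of
$S_n(-r)$ are the numbers $x(-r)$, $x\in\Omega(S)$. If $x\prec y$ first differ
at $k$, then
\begin{equation}\label{eq:cmp}
y(-r)-x(-r)\ge r^k\bigl(1-r\,|(\sigma^{k+1}y)(-r)-(\sigma^{k+1}x)(-r)|\bigr).
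\end{equation}

\begin{lemma}\label{l:cmp}
Let $S,T$ be aperiodic, and let $I_r(S)=[A,B]$ with $B-A\le1/r$.
\begin{enumerate}
\item We have $A=a(S)(-r)$ and $B=b(S)(-r)$. If $I_r(T)\subseteq(A,B)$, then
$T<S$.
\item If $T\le_nS$, then $I_r(T)\subseteq[A-Kr^n,B+Kr^n]$, where $K$ depends only
on $S$ and $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cmp}, evaluation at $-r$ is nondecreasing on the set of words all
of whose shifts have values in $[A,B]$. This gives (a).

For (b), let $\delta$ be the largest distance from a point of $I_r(T)$ to
$[A,B]$, and let $x\in\Omega(T)$. The letters of $x$ lie between the extreme
letters of $S$. Either $x$ and $b(S)$ share $n$ initial letters, and
$x(-r)\le B+Kr^n$, or $x\prec b(S)$, and $x(-r)\le B+r\delta$ by
\eqref{eq:cmp}. The same argument applies at $A$. Hence
$\delta\le\max(Kr^n,r\delta)$, and so $\delta\le Kr^n$.
\end{proof}

\begin{lemma}\label{l:long}
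Every open interval of length $1/r$ contains $I_r(S)$ for some aperiodic $S$.
\end{lemma}

\begin{proof}
Let $J=[A,A+1/r)$. For $x\in J$ there is a unique integer $s(x)$ with
$f(x)=(s(x)-x)/r\in J$. The word $S=(s(f^ix))_{i\ge0}$ satisfies
$S_i(-r)=f^ix$. Fix $n$ with $r^{-n}\ge10$. Let $E$ be a finite set, containing
the endpoints of $J$, such that $f,\dots,f^n$ are affine on each component of
$J\setminus E$. Let $\delta>0$ be smaller than all gaps of $E$.

Each interval of length $\delta$ in $J$ contains two disjoint closed intervals
of length $\delta/10$ at distance at least $\delta/10$ from $E$. Their images
under $f^i$, $0\le i\le n$, are at distance at least $\delta/10$ from the
endpoints of $J$, and their images under $f^n$ have length at least $\delta$.
Iterating, we find uncountably many $x$ whose orbits stay $\delta/10$ away from
the endpoints. Only countably many of them give an ultimately periodic $S$.
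\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
(a) Suppose that $I_r(S)\subseteq J$. By Lemma \ref{l:long}, we may assume that
$I_r(S)$ has length at most $1/r$. The required words $T$ are then given by
Proposition \ref{p:order}(b) and Lemma \ref{l:cmp}(b).

Conversely, take aperiodic words $T^{(k)}$ such that, after a shift, all
$T^{(k)}_i(-r)$ are within $1/k$ of $J$. Their letters are uniformly bounded.
Passing to a subsequence, we may assume that the set $\mathcal R_n$ of
recurrent subwords of length $n$ of $T^{(k)}$ is the same for all $k\ge n$.
Choose inductively a subword $U_k$ of $T^{(k)}$ of length at least $3k$ that
begins with the last $k-1$ letters of $U_{k-1}$, contains every word of
$\mathcal R_k$, and ends with a word of $\mathcal R_k$. Gluing the $U_k$ along
these overlaps gives a word $S$. Each sufficiently late subword of $S$ of a
fixed length occurs in some $T^{(k)}$ with $k$ large, so $I_r(S)\subseteq J$.
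By the Morse--Hedlund theorem, an aperiodic word has more than $n$ subwords of
length $n$. Hence $\#\mathcal R_n>n$, and $S$ is aperiodic.

(b) By induction on the construction, all elements of $\Omega(T)$ are
ultimately periodic. Let $\lambda(t)$ be the length of $I_t(T)$, for $0<t<1$.
If $t\lambda(t)\le1$, then both assertions hold for $r=t$, by Lemma
\ref{l:cmp}(a) and Proposition \ref{p:order}(a). Lemma \ref{l:long} then
excludes $t\lambda(t)=1$. Since $t\lambda(t)$ is continuous and tends to $0$
with $t$, it is always less than $1$.

(c) We adapt the estimates of \cite{LZ,LZ2} to limit words. Put
$\lambda=1+r-r^2$, so that $r\lambda<1$ and $(1+r^2)\lambda<2$. Let $I_r(S)$ have
length $\lambda$, and let $\nu<\mu$ be the extreme recurrent letters. There are
elements $\mu\mu'\dots$ and $\nu\nu'\dots$ of $\Omega(S)$ with $\mu'<\mu$ and
$\nu'>\nu$. Comparing their values gives
$(1+r^2)\lambda\ge\mu-\nu-r(\mu-\nu-2)$. Thus $\mu-\nu=1$, and we may assume that
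$\nu=0$.

Let $\tau=(1,-1,-1,0,0,\dots)$, so that $\tau(-r)=\lambda$. We have
\begin{equation}\label{eq:tau}
x-y\preceq\tau\qquad(x,y\in\Omega(S)).
\end{equation}
Otherwise $x-y$ and $\tau$ first differ at an index $k\ge2$, and
$x(-r)-y(-r)\ge\lambda+r^k(1-r\lambda)>\lambda$.

Suppose that some $x\in\Omega(S)$ begins with $10^z1$, where $z$ is odd and as
small as possible. Take $y\in\Omega(S)$ beginning with $01$. By \eqref{eq:tau},
$y\succeq x-\tau$. For $z=1$ this is impossible, as $x-\tau=012\dots$. For
$z\ge3$ we have $x-\tau=0110^{z-2}1\dots$, which forces $y=0110^{z'}1\dots$ with
$z'\le z-2$ odd. This contradicts the choice of $z$. By symmetry, $01^z0$ with
$z$ odd is not recurrent either. Hence $a(S)=DW$ for a binary word
$W=01\dots$.

Suppose that $\sigma W$ contains both $0U0$ and $1U1$ for some finite word $U$.
Then $W$ has shifts $10x$ and $01y$ with $x=0^jU0\dots$ and $y=1^iU1\dots$, where
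$i,j\ge0$. Since $x$ is lexicographically smaller than $y$, we get
$D(10x)-D(01y)\succ\tau$, contrary to \eqref{eq:tau}. The binary words of length
$n$ containing no such pair are the balanced words, and their number is
$O(n^3)$ \cite[Chapter~2]{Lo}. So the possible left endpoints $a(S)(-r)$ are
covered by $O(n^3)$ intervals of length $O(r^{2n})$, for every $n$. This proves
(c).
\end{proof}

\section{Proof of Theorem \ref{t:1}}

Put $\rho=-q/p$. Given a decomposition $\xi\rho^{-n}=x_n+y_n$ with $x_n\in\Z$
and $(y_n)$ bounded, let
\[s_n=-px_n-qx_{n+1}=py_n+qy_{n+1}.\]
Then $S=(s_n)$ is a bounded sequence of integers, and telescoping gives
\begin{equation}\label{eq:tel}
S_n(-r)=py_n,\qquad\sum_{i<n}s_i\rho^i=-px_0+p\rho^nx_n.
\end{equation}
The next lemma goes back to \cite{DN}.

\begin{lemma}\label{l:ap}
Under the hypotheses of Theorem \ref{t:1}, $S$ is aperiodic.
\end{lemma}

\begin{proof}
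Suppose that $S$ ultimately has period $l$. Then $y_0$ and $\xi$ are rational,
so $q>1$. The integers $d_n=x_{n+l}-x_n$ satisfy $qd_{n+1}=-pd_n$ for large $n$.
They are then divisible by every power of $q$, and hence vanish. So $(x_n)$ is
bounded, which contradicts $\xi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Theorem \ref{t:3}(a),
\begin{equation}\label{eq:min}
\Lambda_r(\gamma)=\min_{S\text{ aperiodic}}\ \limsup_{n\to\infty}|S_n(-r)-\gamma|.
\end{equation}
Choose $x_n$ so that $|y_n-\eta|=\lVert\xi\rho^{-n}-\eta\rVert$. Then
\eqref{eq:t1} follows from \eqref{eq:tel} and Lemma \ref{l:ap}.

For $q=1$, let $S$ attain the minimum for $\gamma=p\eta$, and put
$\xi=S_0(-r)/p$. Then $\xi(-p)^n\equiv S_n(-r)/p$ modulo $1$. By Lemma
\ref{l:long}, $2\Lambda_r(\gamma)<p$, so the numbers $S_n(-r)/p$ ultimately lie
in an interval of length less than $1$. If $\xi$ were rational, they would be
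ultimately periodic, and so would $S$. Thus $\xi$ is irrational and gives
equality in \eqref{eq:t1}.

Finally, $I_r(S)$ has length at least $1+r-r^2$ for every aperiodic $S$
\cite[Theorem~1.2]{LZ}. The last assertion follows from this, \eqref{eq:min},
and Theorem \ref{t:3}(c).
\end{proof}

\section{Proof of Theorem \ref{t:2}}

By \eqref{eq:tel}, the prefixes of length $n$ arising from a given $x_0$ all
have the same value at $\rho$ modulo $q^n$. We bound the number of such words.

Let $X$ be a nonempty closed set of infinite words over a finite set of
integers, with $\sigma X\subseteq X$. Let $X_n$ be its set of prefixes of length
$n$. Let $d$ be a positive divisor of $q$ prime to $q/d$, and let $d_\ell$ be
the largest power of the prime $\ell$ dividing $d$. In the ring
$\Z_d=\varprojlim\Z/d^n\Z$, the number $\rho$ is $d$ times a unit. Put
\[f_n(d,z)=\#\{w\in X_n:w(\rho)\equiv z\bmod d^n\},\qquad
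f_n(d)=\max_zf_n(d,z).\]
Splitting a word in two gives $f_{n+m}(d)\le f_n(d)f_m(d)$. So we can define
\[c(d)=\lim_{n\to\infty}\frac{\log f_n(d)}n=\inf_{n\ge1}\frac{\log f_n(d)}n.\]
Note that $f_n(1)=\#X_n$.

\begin{prop}\label{p:ent}
Assume that $w\mapsto w(\rho)\in\Q$ is at most $K$-to-one on $X_n$, with $K$
independent of $n$. If $d>1$ and $c(d)>0$, then
\[c(d/d_\ell)\ge c(d)+\log d_\ell\]
for some prime $\ell\mid d$. Consequently $c(q)\le\max(0,c(1)-\log q)$.
\end{prop}

\begin{proof}
The last assertion follows from the first by removing the primes of $q$ one at a
time. Suppose that the first fails. Write $c=c(d)$, and choose
$0<\kappa<(\log2)/3$ with
\begin{equation}\label{eq:kappa}
c(d/d_\ell)<c+\log d_\ell-3\kappa\qquad\text{for all primes }\ell\mid d.
\end{equation}
We write $[z]_n$ for the class of $z\in\Z_d$ modulo $d^n$, $H$ for Shannon
entropy, and $I$ for mutual information. For $s\in X$, put
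$s_{<j}=s_0\dots s_{j-1}$, $z_j=\sum_{i\ge0}s_{j+i}\rho^i\in\Z_d$, and $z=z_0$.

\emph{Step 1: a stationary process.} Choose a word uniformly among the
$f_m(d)\ge e^{cm}$ words of length $m$ in a largest class, and extend it to an
element $s$ of $X$. For $j+n\le m$, the word $s_{<j}$ determines $[z_j]_n$. For
fixed $n$, the chain rule thus gives
\[\sum_{j=0}^{m-n}H(s_j\dots s_{j+n-1}\mid[z_j]_n)
\ge\sum_{j=0}^{m-n}H(s_j\dots s_{j+n-1}\mid s_{<j})\ge ncm-O(1).\]
Average the laws of $\sigma^js$ over $j<m$, and take a weak limit along a
sequence $m\to\infty$. From now on $s$ has this shift-invariant law. Conditional
entropy is concave and continuous in the joint law, so for all $n$
\begin{equation}\label{eq:ext}
cn\le H(s_{<n}\mid[z]_n)\le\mathbb E\log f_n(d,z)\le\log f_n(d)=cn+o(n).
\end{equation}
By subadditivity, $B_n=H(s_{<n})$ equals $hn+o(n)$ for some $h$. By
\eqref{eq:ext}, $H_n=H([z]_n)$ equals $(h-c)n+o(n)$. Given $s_{<j}$, the classes
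$[z]_{j+t}$ and $[z_j]_t$ determine each other. Therefore
\begin{align}
I(s_{<j};[z_j]_t)&\le B_j+B_t-B_{j+t},\label{eq:I1}\\
I(s_{<j};[z]_{j+t}\mid[z]_j)&=H_{j+t}-H_j-H_t+I(s_{<j};[z_j]_t).\label{eq:I2}
\end{align}

For $t\ge1$, let $\Gamma=\Z/d^t\Z$. For $y\in\Z_d$, define
$\beta_j(y)=[(y-y')/\rho^j]_t\in\Gamma$, where $y'\in\{0,\dots,d^j-1\}$
represents $[y]_j$. Let $\theta_j$ be the conditional law of $\beta_j(z)$ given
$[z]_j$. This is a random probability measure on $\Gamma$. If $V$ has law
$\theta$ on $\Gamma$, put
\[h_\ell(\theta)=H(V\mid V\bmod(d/d_\ell)^t).\]
Call $\theta$ \emph{saturated} if $h_\ell(\theta)>t(\log d_\ell-\kappa)$ for some
prime $\ell\mid d$, and set
\[\pi_t=\limsup_{m\to\infty}\frac1m\sum_{j<m}
\mathbb P(\theta_j\text{ is saturated}).\]
We show both that $\pi_t\to0$ and that $\pi_t$ is bounded away from $0$ for
large $t$.

\emph{Step 2: the upper bound.} Let $\Gamma'$ be the set of $x\in\Gamma$ with
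$f_t(d,x)\ge e^{(c-\kappa)t}$. By \eqref{eq:ext} and Markov's inequality,
$\mathbb P([z]_t\notin\Gamma')\to0$ as $t\to\infty$. By \eqref{eq:kappa}, for
large $t$ each class modulo $(d/d_\ell)^t$ contains at most
\[f_t(d/d_\ell)e^{-(c-\kappa)t}\le e^{t(\log d_\ell-2\kappa)}\]
elements of $\Gamma'$. Now $\beta_j(z)-[z_j]_t$ is a function of $s_{<j}$.
Condition on a value of $[z]_j$, and then further on $s_{<j}$ and on whether
$[z_j]_t\in\Gamma'$. This gives
$h_\ell(\theta_j)\le t(\log d_\ell-2\kappa)+\varepsilon_j$, where
\[\varepsilon_j=\log2+t\log d\cdot\mathbb P([z_j]_t\notin\Gamma')
+I(s_{<j};[z]_{j+t}),\]
both the probability and the information being computed for the given value of
$[z]_j$. By stationarity, \eqref{eq:I1}, and \eqref{eq:I2},
\begin{multline*}
\limsup_{m\to\infty}\frac1m\sum_{j<m}\mathbb E\varepsilon_j
\le\log2+t\log d\cdot\mathbb P([z]_t\notin\Gamma')\\
+\bigl((h-c)t-H_t\bigr)+(B_t-ht)=o(t).
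\end{multline*}
Saturation requires $\varepsilon_j>\kappa t$. Markov's inequality therefore
gives $\pi_t\to0$.

\emph{Step 3: the lower bound.} Fix an integer $C$ with $d^C\ge p$, and fix $t$
with $\kappa t>\log d$. Let $n\to\infty$, $m=Cn$, and $Y=\sum_{i<n}s_i\rho^i$, so
that $z=Y+\rho^nz_n$. The integer $p^{n-1}Y$ is $O(p^n)$, so $[Y]_{n+m}$
determines $Y$ for large $n$. By the hypothesis on $K$, \eqref{eq:ext}, and
\eqref{eq:I1},
\begin{equation}\label{eq:Y}
H([Y]_{n+m}\mid[Y]_n,[z_n]_m)\ge cn-\log K-I(s_{<n};[z_n]_m)=cn-o(n).
\end{equation}

For $j<m$, put
\[\cF_j=([Y]_{n+j},[z_n]_j),\qquad U=\beta_{n+j}(Y),\qquad V=\beta_j(z_n).\]
The pair $\cF_j$ carries the same information as $([Y]_{n+j},[z]_{n+j})$. Given
$\cF_j$, the variables $U+V$ and $[z]_{n+j+t}$ determine each other. Let
$\theta$ be the conditional law of $V$ given $[z_n]_j$ alone. By stationarity it
is distributed as $\theta_j$. For each value of $\cF_j$, use the conditional law
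of $(U,V)$ to define $e_j=H(U\bmod d)$ and
\[\Delta_j=\sum_u\mathbb P(U=u)\,
\mathrm{KL}\bigl(\mathrm{law}(V\mid U=u)\,\Vert\,\theta\bigr)+I(U;U+V),\]
where $\mathrm{KL}$ is relative entropy. The chain rule and \eqref{eq:Y} give
\begin{equation}\label{eq:e}
\sum_{j<m}\mathbb Ee_j\ge cn-o(n).
\end{equation}
The chain rule also gives
\[\mathbb E\Delta_j\le I(Y;[z_n]_{j+t}\mid[z_n]_j)
+I(Y;[z]_{n+j+t}\mid[z]_{n+j}).\]
On summing over $j$, each digit is counted at most $t$ times. By \eqref{eq:I1}
and \eqref{eq:I2},
\begin{equation}\label{eq:Delta}
\sum_{j<m}\mathbb E\Delta_j\le tI(s_{<n};[z_n]_{m+t})
+tI(s_{<n};[z]_{n+m+t}\mid[z]_n)=o(n).
\end{equation}

We claim that there is $\delta>0$, independent of $n$ and $j$, such that
$e_j\ge c/(2C)$ and $\Delta_j<\delta$ force $\theta$ to be saturated. Regard
$e_j$ and $\Delta_j$ as functions of an arbitrary law of $(U,V)$ on $\Gamma^2$
and an arbitrary law $\theta$ on $\Gamma$. The pairs with $e_j\ge c/(2C)$ and
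$\theta$ not saturated form a compact set, and $\Delta_j$ is lower
semicontinuous. It is therefore enough to treat the case $\Delta_j=0$.

In that case $V$ has law $\theta$, and each of $V$ and $U+V$ is independent of
$U$. Hence $\theta$ is invariant under translation by the difference $g$ of any
two possible values of $U$. As $e_j>0$, we can choose $g$ and $\ell$ with
$g\not\equiv0\bmod d_\ell$. The $\ell$-primary part of the group generated by
$g$ has order greater than $d_\ell^{t-1}$ and vanishes modulo $(d/d_\ell)^t$.
Thus $h_\ell(\theta)\ge(t-1)\log d_\ell>t(\log d_\ell-\kappa)$, which proves the
claim.

Now choose $j<m$ uniformly at random. Since $e_j\le\log d$, \eqref{eq:e} shows
that $e_j\ge c/(2C)$ with probability at least $c/(2C\log d)-o(1)$. By
\eqref{eq:Delta}, $\Delta_j<\delta$ with probability $1-o(1)$. So
$\pi_t\ge c/(2C\log d)$ for all large $t$, contradicting Step~2.
\end{proof}

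\begin{proof}[Proof of Theorem \ref{t:2}]
Let $J$ be a compact interval of length less than $k/p$. Let $X$ be the set of
bounded integer words $S$ with $S_i(-r)\in pJ$ for all $i$. It is closed and
stable under $\sigma$, and its letters lie in $(p+q)J$. We may assume that it is
nonempty.

Choose $\epsilon>0$ with $p|J|+2\epsilon<k$, and an $\epsilon$-dense subset of
$pJ$ with $K$ elements. For each $w\in X_n$, choose an extension $S\in X$ and a
point $v_n$ of this subset within $\epsilon$ of $S_n(-r)$. Define
$v_i=w_i-rv_{i+1}$ for $i<n$. All $v_i$ are within $\epsilon$ of $pJ$. So, once
$v_n$ and $w_{i+1},\dots,w_{n-1}$ are given, $w_i$ is confined to an interval of
length less than $k$. In particular $\#X_n\le Kk^n$.

Moreover, distinct words $w,w'$ with the same $v_n$ have distinct values at
$\rho$. Indeed, at the last index $i$ where they differ,
$0<|w_i-w_i'|<k\le p$, whereas $w(\rho)=w'(\rho)$ would imply $p\mid w_i-w_i'$
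by the rational root theorem. Thus Proposition \ref{p:ent} applies and gives
$c(q)\le\log(k/q)$.

Fix $x_0\in\Z$, and consider the set of $\xi\in x_0+J$ such that
$\xi\rho^{-n}\in\Z+J$ for all $n\ge0$. By \eqref{eq:tel}, there are at most
$f_n(q)$ possibilities for $x_n$. So this set is covered by $f_n(q)$ intervals
of length $r^n$, and its dimension is at most $\log(k/q)/\log(p/q)$. If
$\xi\in E_k$, then some $\xi\rho^{-n}$ belongs to such a set, for an interval
$J$ with rational endpoints. Taking a countable union proves the upper bound.
The case $k=q$ is \eqref{eq:t2}.

Finally, assume that $q\mid k$ and $kq<p$. We use a variant of Tijdeman's
construction \cite{T}. Fix $x_0\in\Z$. For each $x_n$ there are exactly $k/q$
integers $x_{n+1}$ with $s_n=-px_n-qx_{n+1}\in\{0,\dots,k-1\}$, and $x_{n+1}$
determines $x_n$ because $k\le p$. For each infinite sequence of choices, put
$\xi=x_0+S_0(-r)/p$. Then $\xi\rho^{-n}-x_n=S_n(-r)/p$ lies in a fixed interval
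of length $(k-1)/(p-q)<k/p$. Hence $\xi\in E_k$, and $\xi\ne0$ if $x_0$ is
large. Make the choices uniformly at random. An interval of length $r^n$ is
compatible with only $O(1)$ values of $x_n$, so it contains $\xi$ with
probability $O((q/k)^n)$. The mass distribution principle gives
$\dim_HE_k\ge\log(k/q)/\log(p/q)$.
\end{proof}

\begin{thebibliography}{KSZ}
\bibitem[D1]{D1} A. Dubickas, \emph{Arithmetical properties of powers of
algebraic numbers}, Bull. London Math. Soc. \textbf{38} (2006), 70--80.
\bibitem[D2]{D2} A. Dubickas, \emph{On the distance from a rational power to the
nearest integer}, J. Number Theory \textbf{117} (2006), 222--239.
\bibitem[D3]{D3} A. Dubickas, \emph{On a sequence related to that of Thue--Morse
and its applications}, Discrete Math. \textbf{307} (2007), 1082--1093.
\bibitem[DN]{DN} A. Dubickas and A. Novikas, \emph{Integer parts of powers of
rational numbers}, Math. Z. \textbf{251} (2005), 635--648.
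\bibitem[FLP]{FLP} L. Flatto, J. C. Lagarias, and A. D. Pollington, \emph{On the
range of fractional parts $\{\xi(p/q)^n\}$}, Acta Arith. \textbf{70} (1995),
125--147.
\bibitem[G]{G} P. Glendinning, \emph{Renormalization for the boundary of chaos in
piecewise monotonic maps with a single discontinuity}, Nonlinearity \textbf{27}
(2014), R143--R162.
\bibitem[GS]{GS} P. Glendinning and N. Sidorov, \emph{The doubling map with
asymmetrical holes}, Ergodic Theory Dynam. Systems \textbf{35} (2015),
1208--1228.
\bibitem[H]{H} M. Hochman, \emph{On self-similar sets with overlaps and inverse
theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.
\bibitem[KSZ]{KSZ} V. Komornik, W. Steiner, and Y. Zou, \emph{Unique double base
expansions}, arXiv:2209.02373.
\bibitem[LM]{LM} R. Labarca and C. G. Moreira, \emph{Essential dynamics for Lorenz
maps on the real line and the lexicographical world}, Ann. Inst. H. Poincar\'e
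Anal. Non Lin\'eaire \textbf{23} (2006), 683--694.
\bibitem[Lo]{Lo} M. Lothaire, \emph{Algebraic combinatorics on words}, Cambridge
University Press, 2002.
\bibitem[LZ1]{LZ} Q. Lu and W. Zheng, \emph{Fractional parts of powers of negative
rationals}, arXiv:2603.16794.
\bibitem[LZ2]{LZ2} Q. Lu and W. Zheng, \emph{Alternating geometric progressions
modulo one and Sturmian words}, arXiv:2603.22045.
\bibitem[M]{Mahler} K. Mahler, \emph{An unsolved problem on the powers of $3/2$},
J. Austral. Math. Soc. \textbf{8} (1968), 313--321.
\bibitem[Sc]{Sch} J. Schleischitz, \emph{Integral powers of numbers in small
intervals modulo $1$: the cardinality gap phenomenon}, arXiv:1501.07176.
\bibitem[Sh]{Sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture,
self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math.
\textbf{189} (2019), 319--391.
\bibitem[T]{T} R. Tijdeman, \emph{Note on Mahler's $3/2$-problem}, Norske Vid.
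Selsk. Skr. \textbf{16} (1972), 1--4.
\end{thebibliography}
\end{document}
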